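\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Corollary]{corollary}
\declaretheorem[name=Lemma]{lemma}

\newcommand*{\Otilde}{\widetilde{O}}
\newcommand*{\runin}[1]{\medskip\noindent\textbf{#1}}

\title{Compact Distance Sensitivity Oracles from a Table of Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{$f$-edge fault-tolerant distance sensitivity oracle} ($f$-DSO) with
stretch $\sigma$ receives two vertices $s,t$ and a set $F$ of at most $f$ edges
of a graph $G$, and estimates the $s$-$t$-distance in $G-F$ within a factor
$\sigma$. Bilò, Choudhary, Cohen, Friedrich, Krogmann, and Schirneck [WADS 2023]
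showed that, for all positive integers $k$ and $f=o(\log n/\log\log n)$ and all
$0<\alpha<1$, weighted undirected graphs have a deterministic $f$-DSO with
stretch $2k-1$, space $kn^{1+\alpha+\frac1k+o(1)}$, and query time
$\Otilde(n^{1+\frac1k-\frac{\alpha}{k(f+1)}})$.

We give a short, self-contained proof of this theorem, including its
preprocessing time. The vertices are split into arbitrary blocks of nearly equal
size, and one greedy fault-tolerant spanner is stored for each tuple of $2f+2$
blocks. A query is a table lookup followed by Dijkstra's algorithm. The proof
needs no replacement path coverings, error-correcting codes, hitting sets, or
Thorup--Zwick oracles. It also allows any polylogarithmic sensitivity and
multiplies the saving $\frac{\alpha}{k(f+1)}$ in the query exponent by
$\frac{k+1}{2}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A device that routes traffic in a large network may have too little memory to
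hold the network, and may still need distance estimates after some links have
gone down. An \emph{$f$-edge fault-tolerant distance sensitivity oracle}
($f$-DSO) for a graph $G=(V,E)$ with $n$ vertices and $m$ edges is a data
structure for this task. A query $(s,t,F)$ consists of vertices $s,t\in V$ and a
set $F\subseteq E$ with $|F|\le f$, where $f$ is called the \emph{sensitivity}.
The oracle has \emph{stretch} $\sigma$ if its answer always lies between
$d_{G-F}(s,t)$ and $\sigma\cdot d_{G-F}(s,t)$.

Among the oracles with subquadratic space,\footnote{Space is counted in words of
$O(\log n)$ bits, and $\Otilde(\cdot)$ hides factors polylogarithmic in $n$.}
that of Chechik, Langberg, Peleg, and Roditty~\cite{CLPR12} takes
$\Otilde(fkn^{1+1/k})$ space and $\Otilde(f)$ query time for polynomial weights,
but its stretch $(8k-2)(f+1)$ grows with the sensitivity. Stretch $2k-1$ can be
had by storing a fault-tolerant spanner with $O(fn^{1+1/k})$
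edges~\cite{CLPR10}, at the price of searching the whole spanner in each query.

Bilò, Choudhary, Cohen, Friedrich, Krogmann, and Schirneck~\cite{BCCFKS23}
showed that an extra factor $n^{\alpha+o(1)}$ in space speeds up this search by
a factor of about $n^{\frac{\alpha}{k(f+1)}}$, with no loss in stretch. This is
their main result~\cite[Theorem~2]{BCCFKS23}. The proof combines the replacement
path coverings of Weimann and Yuster~\cite{WY13}, their derandomization by
Reed--Solomon codes~\cite{KP21}, deterministic Thorup--Zwick oracles and
spanners~\cite{RTZ05,TZ05}, a decomposition theorem for replacement
paths~\cite{ABKCM02}, and a greedy hitting set. Simpler coverings have been
found since~\cite{BCCCS26,BCCS26}, but they concern only one component of that
argument. We know of no earlier proof that avoids this architecture.

We prove the theorem at full strength, and with a better query time, from two
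elementary lemmas. Both are proved here, so the only outside tools are sorting,
binary search, and Dijkstra's algorithm.

\runin{Our techniques.}
A query mentions at most $2f+2$ vertices. If they are known to lie in a set $U$,
the rest of the graph can be replaced by shortcuts between vertices of $U$, and
a fault-tolerant spanner of the result answers the query. We prepare such a
spanner for every union of $2f+2$ blocks of a fixed partition of $V$.

Each ingredient is known. Compressing a graph onto the terminals at which
changes occur underlies separator-based sparsification~\cite{EGIS96} and dynamic
sketching~\cite{AKLT15}. For distances, sparsified graphs on terminals are used
by Goranci, Henzinger, and Peng~\cite{GHP17} and in the offline dynamic
algorithms of Chen, Goranci, Henzinger, Peng, and Saranurak~\cite{CGHPS20}.
Storing spanners of distance graphs on few vertices is also the source of the
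speed-up in~\cite{BCCFKS23}. Covering all small vertex sets by tuples of blocks
is a standard device, for example in distributed subgraph
detection~\cite{DLP12}. Our spanner is the greedy one of Althöfer et
al.~\cite{ADDJS93}, in the hop-counting version of Roditty and
Zwick~\cite{RZ11}, with $f+1$ edge-disjoint layers as in Chechik et
al.~\cite{CLPR10}. The contribution of this paper is the observation that these
pieces together already give the theorem.

\runin{Other related work.}
The oracles of Bilò et al.~\cite{BCCCFKS23,BCCCFS24} for unweighted graphs have
small stretch and sublinear query time, but their space is only mildly
subquadratic. Haeupler, Long, Roeyskoe, and Saranurak~\cite{HLRS26} use
length-constrained expanders to get space $\Otilde(f^4n^{1+1/k})$ and query time
$\Otilde(f^5n^{1/k})$. Their queries are much faster than ours, but the stretch
is $O(k^4)$. Long~\cite{Long26} obtains a similar trade-off for vertex failures
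with stretch $O(k^6)$. The paper~\cite{BCCFKS23} also contains a faster oracle
for graphs of small hop diameter, on which its general oracle is built. We
neither use nor reprove that result.

\runin{Outline.}
Section~\ref{sec:overview} compares the two approaches and states the results,
and Section~\ref{sec:prelims} fixes the notation. Section~\ref{sec:terminals}
treats queries inside a given vertex set, and Section~\ref{sec:general} removes
this restriction. The two lemmas are proved in Appendix~\ref{app:proofs}.

\section{Overview}
\label{sec:overview}

We first recall the construction of~\cite{BCCFKS23}, ignoring factors that
depend only on $f$, $k$, and $\log n$. With $L=n^{\alpha/(f+1)}$, it generates
$L^{f+1}$ subgraphs of $G$. Every failure set $F$ selects $L$ of them, which
avoid $F$ and together preserve the distances in $G-F$ that are realized by at
most $L$ edges. Paths with more edges are cut into such pieces by a set of $n/L$
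pivots. A query merges $L$ spanners on the pivots, one for each selected
subgraph, and attaches $s$ and $t$ through distance oracles. The resulting graph
has $L\cdot(n/L)^{1+1/k}=n^{1+1/k}/L^{1/k}$ edges.

Most of this work arises because one set of pivots serves all queries. A failure
can then lie anywhere on a path between two pivots, so alternative paths must be
kept. We let the vertex set depend on the query and make it contain $s$, $t$,
and the endpoints of all failing edges. A path whose inner vertices are outside
this set cannot fail unless it is a single edge. There is thus no need to treat
paths with few and with many edges separately.

With $b$ blocks there are $b^{2f+2}$ vertex sets to prepare, so the same space
budget allows only $b=\sqrt{L}$. In return, a query searches a single spanner,
which has $(n/b)^{1+1/k}=n^{1+1/k}/L^{(k+1)/(2k)}$ edges. This matches the bound
above for $k=1$ and improves it for every $k\ge2$.

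\begin{theorem}
\label{thm:main}
Let $G$ be an undirected graph with polynomial edge weights, let $k$ and $f$ be
positive integers, and let $0<\alpha<1$. Then $G$ has a deterministic $f$-DSO
with stretch $2k-1$, space $O(fn^{1+\alpha+\frac1k})$, preprocessing time
$\Otilde(mn^{1+\alpha}+fkn^{2+\alpha+\frac1k})$, and query time
\[
  \Otilde\Big(f^3\,n^{1+\frac1k-\frac{k+1}{2}\cdot\frac{\alpha}{k(f+1)}}\Big).
\]
\end{theorem}

For $f=o(\log n/\log\log n)$, and indeed for every polylogarithmic $f$, the
factors $f$ and $f^3$ are polylogarithmic. Moreover, $\frac{k+1}{2}\ge1$, and
$m=\Omega(n)$ is a standing assumption both here and in~\cite{BCCFKS23}. The
theorem of Bilò et al.\ follows.

\begin{corollary}[{\cite[Theorem~2]{BCCFKS23}}]
\label{cor:source}
Let $G$, $k$, and $\alpha$ be as above and $f=o(\log n/\log\log n)$. Then $G$
has a deterministic $f$-DSO with stretch $2k-1$ that occupies
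$kn^{1+\alpha+\frac1k+o(1)}$ space, is built in time
$kmn^{1+\alpha+\frac1k+o(1)}$, and answers queries in time
$\Otilde(n^{1+\frac1k-\frac{\alpha}{k(f+1)}})$.
\end{corollary}

The query time in~\cite{BCCFKS23} is $\Omega(n)$ for all parameters. For
constant $f$, $k$, and $\alpha$, that of Theorem~\ref{thm:main} is sublinear as
soon as $(k+1)\alpha>2f+2$.

\section{Preliminaries}
\label{sec:prelims}

\noindent\textbf{Graphs and distances.}
The input $G=(V,E)$ is a simple undirected graph on $V=\{0,\dots,n-1\}$ with
$m=\Omega(n)$ edges and positive weights $w(e)$. Queries name edges by their
endpoints. As in~\cite{BCCFKS23}, the role of \emph{polynomial edge weights} is
to let path lengths fit in $O(1)$ words, so that they can be added and compared
in constant time. We assume nothing else about the weights.

Auxiliary graphs may have parallel edges, which count as different edges, but no
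loops. The \emph{length} of a path is its total weight. We write $d_K(s,t)$ for
the least length of an $s$-$t$-path in $K$, or $\infty$ if there is none. The
graph $K-F$ arises from $K$ by deleting those of its edges that belong to $F$.
Edges parallel to them stay.

\runin{Fault-tolerant spanners.}
A spanning subgraph $H$ of a multigraph $K$ is an \emph{$f$-edge fault-tolerant
$\sigma$-spanner} if, for all vertices $s,t$ and all $F\subseteq E(K)$ with
$|F|\le f$,
\[
  d_{K-F}(s,t)\le d_{H-F}(s,t)\le\sigma\cdot d_{K-F}(s,t).
\]
The first inequality holds for every spanning subgraph.

\section{Fixed Terminal Set}
\label{sec:terminals}

Fix a non-empty set $U\subseteq V$ of \emph{terminals}, and let $E_U$ be the set
of edges of $G$ with both endpoints in $U$. We say that $U$ \emph{covers} the
query $(s,t,F)$ if $s,t\in U$ and $F\subseteq E_U$. We first build an oracle for
the covered queries.

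\subsection{Preprocessing}
\label{subsec:terminals_preprocessing}

Define a multigraph $K_U$ on the vertex set $U$ with two kinds of edges. The
\emph{original edges} are those of $E_U$, with their weights. In addition, any
two distinct terminals $u,v$ that are connected in $G-E_U$ are joined by a
\emph{shortcut} of weight $d_{G-E_U}(u,v)$. Shortcuts are new edges, so they
never belong to a failure set $F\subseteq E$. Cutting paths at their terminals
shows that $K_U$ represents covered queries exactly.

\begin{restatable}{lemma}{shortcutlemma}
\label{lem:shortcuts}
If $U$ covers $(s,t,F)$, then $d_{K_U-F}(s,t)=d_{G-F}(s,t)$.
\end{restatable}

We sparsify $K_U$ with the standard greedy
construction~\cite{ADDJS93,CLPR10,RZ11}.

\begin{restatable}{lemma}{spannerlemma}
\label{lem:spanner}
Given a positively weighted multigraph $K$ with $N\le n$ vertices and at most
$N^2$ edges, an $f$-edge fault-tolerant $(2k{-}1)$-spanner of $K$ with
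$O(fN^{1+1/k})$ edges can be computed deterministically in time
$\Otilde(fkN^{2+1/k})$.
\end{restatable}

We obtain $K_U$ by running Dijkstra's algorithm in $G-E_U$ from each terminal.
It has at most two edges per pair of terminals, so Lemma~\ref{lem:spanner}
applies and yields a spanner $H_U$. We store only $H_U$, with one bit per edge
that marks the shortcuts. This takes $O(f|U|^{1+1/k})$ space and
$\Otilde(m|U|+fk|U|^{2+1/k})$ time.

\subsection{Query Algorithm}
\label{subsec:terminals_query}

Given a covered query $(s,t,F)$, we sort $F$ and copy $H_U$, leaving out each
original edge that a binary search finds in $F$. We run Dijkstra's algorithm on
the copy and return $d_{H_U-F}(s,t)$. The time is $\Otilde(f|U|^{1+1/k})$. By
Lemmas~\ref{lem:shortcuts} and~\ref{lem:spanner},
\begin{equation}
\label{eq:stretch}
\begin{aligned}
  d_{G-F}(s,t)=d_{K_U-F}(s,t)&\le d_{H_U-F}(s,t)\\
  &\le(2k-1)\,d_{K_U-F}(s,t)=(2k-1)\,d_{G-F}(s,t).
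\end{aligned}
\end{equation}

\section{Arbitrary Queries}
\label{sec:general}

It remains to cover all queries by a few small terminal sets.

\subsection{Preprocessing}
\label{subsec:general_preprocessing}

Let $r=2f+2$ and $b=\lfloor n^{\alpha/r}\rfloor$. Then $1\le b\le n$ and
$b\ge n^{\alpha/r}/2$. Split $V$ into the \emph{blocks}
$V_i=\{v\in V\mid v\bmod b=i\}$ for $0\le i<b$. Each has at most
$\lceil n/b\rceil\le 2n/b\le4n^{1-\alpha/r}$ vertices.

For every tuple $(i_1,\dots,i_r)\in\{0,\dots,b-1\}^r$, we compute the spanner
$H_U$ of Section~\ref{subsec:terminals_preprocessing} for
\[
  U=V_{i_1}\cup\dots\cup V_{i_r}.
\]
The oracle is an array of these $b^r\le n^\alpha$ spanners, indexed by the tuple
read as a number in base $b$. Since $|U|\le n$, the space is
$O(fn^{1+\alpha+1/k})$ and the preprocessing time is
$\Otilde(mn^{1+\alpha}+fkn^{2+\alpha+1/k})$.

\subsection{Updated Query Algorithm}
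\label{subsec:general_query}

Given any query $(s,t,F)$, list $s$, $t$, and the endpoints of the edges in $F$
as $v_1,\dots,v_r$, padding with copies of $s$ if $|F|<f$. The set $U$ of the
tuple $(v_1\bmod b,\dots,v_r\bmod b)$ contains all these vertices, so it covers
the query. We look up $H_U$ in time $O(f)$ and proceed as in
Section~\ref{subsec:terminals_query}. The stretch is $2k-1$
by~\eqref{eq:stretch}. Since $|U|\le4rn^{1-\alpha/r}$ and
$(4r)^{1+1/k}=O(f^2)$, the query time is
\[
  \Otilde\big(f|U|^{1+\frac1k}\big)
  =\Otilde\Big(f^3\,n^{(1+\frac1k)(1-\frac{\alpha}{2f+2})}\Big)
  =\Otilde\Big(f^3\,n^{1+\frac1k-\frac{k+1}{2}\cdot\frac{\alpha}{k(f+1)}}\Big).
\]
Every step is deterministic. This proves Theorem~\ref{thm:main}, and with it
Corollary~\ref{cor:source}.

\appendix

\section{Omitted Proofs}
\label{app:proofs}

\shortcutlemma*

\begin{proof}
Since $F\subseteq E_U$, the graph $G-E_U$ is a subgraph of $G-F$. Each edge of
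$K_U-F$ is therefore an edge of $G-F$ or stands for a path of the same length in
$G-F$. Hence $d_{G-F}(s,t)\le d_{K_U-F}(s,t)$.

Conversely, cut any $s$-$t$-path in $G-F$ at its terminals, which include $s$
and $t$. A piece with one edge is an original edge of $K_U-F$. In a piece with
more edges, every edge has an endpoint outside $U$. That piece lies in $G-E_U$,
so its ends are joined by a shortcut whose weight is at most the length of the
piece. Summing over the pieces gives $d_{K_U-F}(s,t)\le d_{G-F}(s,t)$.
\end{proof}

\spannerlemma*

\begin{proof}
Start with $f+1$ edgeless graphs on $V(K)$, called \emph{layers}. Scan the edges
of $K$ by non-decreasing weight. Insert each edge into the first layer in which
its endpoints are not yet joined by a path of at most $2k-1$ edges, and discard
it if there is no such layer. Let $H$ be the union of the layers.

\emph{Stretch.}
The endpoints of a discarded edge $e$ are joined in every layer by a path of at
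most $2k-1$ edges, each of weight at most $w(e)$. These $f+1$ paths are
edge-disjoint, so for any set $F$ of at most $f$ edges, one of them avoids $F$.
Replacing each discarded edge of a shortest path in $K-F$ in this way gives
$d_{H-F}(s,t)\le(2k-1)\,d_{K-F}(s,t)$.

\emph{Size.}
No layer contains a cycle of at most $2k$ edges, including a pair of parallel
edges, as the last edge of the cycle would not have been inserted. Suppose a
layer has more than $N(N^{1/k}+1)$ edges. Repeatedly deleting vertices of degree
at most $N^{1/k}+1$ leaves a non-empty subgraph with all degrees above
$N^{1/k}+1$. From any of its vertices start more than $N$ non-backtracking walks
of $k$ edges. Two of them end in the same vertex, so their union contains a
cycle of at most $2k$ edges, a contradiction. Thus each layer has
$O(N^{1+1/k})$ edges.

\emph{Time.}
For each layer and each root $u\in V(K)$, keep a label $h(v)$ at every vertex
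$v$. It is the least number of edges on a $u$-$v$-path in the layer, capped at
$2k$. Testing an edge against a layer is then one lookup, so sorting and all
tests take $\Otilde(fN^2)$ time. To \emph{relax} an edge from $x$ to $y$ means
to set $h(y)\gets\min\{h(y),h(x)+1\}$. After an insertion, for each root, we
relax the new edge in both directions, and whenever the label of a vertex drops
we relax all edges of the layer leaving that vertex. Labels never fall below
their correct values, and they are correct once no relaxation changes them. Each
label drops at most $2k$ times in the whole run, so each edge is relaxed $O(k)$
times per root. The total for one layer and one root is $O(kN^{1+1/k})$, and
there are $(f+1)N$ such pairs.
\end{proof}

\end{document}
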